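\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb,framed}
\usepackage[noend]{algpseudocode}

\newcommand{\nil}{\mathbf{null}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\nxt}{\mathrm{succ}}
\newcommand{\addr}{\mathrm{addr}}
\newcommand{\op}[1]{\mathit{#1}}

\title{One Walk Suffices: Small Models for Singly-Linked Lists with Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of the small model theorem of David, Kroening and Lewis for SLH, their theory of singly-linked lists with length, cycles and sharing. We walk from each pointer variable in turn until a vertex repeats, and keep only the two ends of each walk. What remains is the required kernel, and for $n$ pointer variables it has at most $2n-1$ vertices. The same walk, run with a counter, evaluates every heap function of the logic and decides equations between heaps. This reduces the validity of a formula $\phi$ to $O(n\,|\phi|)$ constraints in the background arithmetic.
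\end{abstract}

\section{Introduction}

Whether a list program is safe, and whether it terminates, often depends on how long its lists are. For illustration, a loop that advances two pointers together brings them to $\nil$ at the same moment only if they start equally far from it. The verification conditions of such a loop mix shape with arithmetic, and they range over heaps of every size.

David, Kroening and Lewis~\cite{DKL} designed the logic SLH for these conditions. Their main theorem says that a formula with a counterexample has one in which every heap is a \emph{kernel}, a weighted graph with at most twice as many vertices as there are pointer variables. Decidability follows. Their proof treats three equivalence relations on heaps, commutes the heap transformers with edge subdivisions, obtains the kernel as a pullback in a category of heaps, and bounds its size by summing degrees.

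Here the kernel is written down directly. Following the pointers one after another lists a heap as a table with one row per pointer, and the ends of the rows are the vertices of its kernel. Existence and size are thus settled together. Numbering the entries of the table then gives the decision procedure. Collapsing list segments and numbering a graph in traversal order are both old ideas, which we credit in Section~\ref{sec:related}.

\begin{framed}
\noindent\emph{Contributions:}

\noindent * We prove the small model theorem and the size bound \cite[Theorem~3 and Lemma~3]{DKL} from one invariance lemma and one table. No earlier result is assumed.

\noindent * We derive decidability \cite[Corollary~1]{DKL}, with the same asymptotic number of constraints, from a single routine. It computes path lengths, circularity and heap equality, so heap equations may occur anywhere in a formula.
\end{framed}

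\section{Motivation}\label{sec:motivation}

Consider the heap with edges
\[
A\to B\to C\to D\to E\to F\to D,\qquad G\to J\to C,
\]
in which $x,y,z$ point to $A,G,E$ and $\nil$ points to a further vertex $N$. Regard $N$ as its own successor. Follow each pointer until it meets a vertex that has already been written:
\[
\begin{array}{r@{\;:\quad}l}
\nil & N\ N\\
x & A\ B\ C\ D\ E\ F\ D\\
y & G\ J\ C\\
z & E
\end{array}
\]
Every edge appears in this table exactly once. The vertices $B$, $F$ and $J$ neither begin nor end a row, and they contribute only length. Striking them out leaves $N$ together with
\[
A\xrightarrow{2}C\xrightarrow{1}D\xrightarrow{1}E\xrightarrow{2}D,\qquad G\xrightarrow{2}C .
\]
However long the lists are, four rows have at most eight ends.

\section{Theory of Singly Linked Lists with Length}

We recall the logic of~\cite{DKL}.

\subsection{Syntax of SLH}

Fix pointer variables $P=\{p_1,\dots,p_n\}$, with $p_1=\nil$. There are also heap variables $h,h',\dots$ and numeric variables. For $x,y\in P$, the \emph{observations} are the numeric term $\op{pathLength}(h,x,y)$ and the predicates $\op{alias}(h,x,y)$, $\op{isPath}(h,x,y)$, $\op{isNull}(h,x)$ and $\op{circular}(h,x)$. A \emph{heap equation} has the form $h'=\tau(h)$, where the \emph{transformer} $\tau(h)$ is one of
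\[
\op{new}(h,x),\quad \op{assign}(h,x,y),\quad \op{lookup}(h,x,y),\quad \op{update}(h,x,y),
\]
and $x$ is not the variable $\nil$. A formula is a Boolean combination of observation predicates, heap equations and atoms of a background arithmetic theory $\mathcal{T_B}$. The arithmetic atoms may contain path lengths.

\subsection{Semantics of SLH}

\begin{definition}[Heap]
A heap $H$ consists of a finite vertex set $V$, a labelling $L:P\to V$ and, for each $v\in V$, one edge $v\to\nxt(v)$ of positive integer weight $w(v)$. The edge leaving $L(\nil)$ is a loop of weight $1$.
\end{definition}

In~\cite{DKL} the vertex $L(\nil)$ is a sink. The dummy loop only makes $\nxt$ total, and it affects no observation. A vertex is \emph{labelled} if it lies in $L(P)$, and \emph{reachable} if a possibly empty path leads to it from a labelled vertex. To \emph{subdivide} an edge $u\xrightarrow{a+b}v$, where $a,b\ge1$, is to replace it by $u\xrightarrow{a}q\xrightarrow{b}v$ with $q$ fresh.

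\begin{definition}[Homeomorphism and Kernel]
Two heaps are homeomorphic, written $H\sim H'$, if after some subdivisions their reachable parts are isomorphic as labelled weighted graphs. A kernel is a heap in which every vertex is reachable and every unlabelled vertex has indegree at least $2$, so that no subdivision can be undone.
\end{definition}

The value of $\op{pathLength}(H,x,y)$ is the least weight of a path from $L(x)$ to $L(y)$, or $\infty$ if there is none. The predicates $\op{alias}$ and $\op{isPath}$ say that this value is zero and finite, respectively, and $\op{isNull}(H,x)$ means $\op{alias}(H,x,\nil)$. The predicate $\op{circular}(H,x)$ says that $L(x)$ lies on a cycle other than the dummy loop. The transformers act as follows.

\begin{center}
\begin{tabular}{r@{\quad}p{.68\textwidth}}
$\op{new}(H,x)$: & add a fresh vertex with a unit edge to $L(\nil)$, and move the label $x$ to it.\\
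$\op{assign}(H,x,y)$: & move the label $x$ to $L(y)$.\\
$\op{lookup}(H,x,y)$: & subdivide the edge leaving $L(y)$, if necessary, so that it has weight $1$. Then move $x$ to $\nxt(L(y))$.\\
$\op{update}(H,x,y)$: & replace the edge leaving $L(x)$ by a unit edge to $L(y)$.
\end{tabular}
\end{center}

An interpretation $\Gamma$ gives values to the heap and numeric variables. It satisfies $h'=\tau(h)$ when $\Gamma(h')\sim\tau(\Gamma(h))$. A $\op{lookup}$ or $\op{update}$ through a null pointer is undefined, and we take the equation to be false in that case. A \emph{counterexample} to $\phi$ is an interpretation $\Gamma\models\neg\phi$, and $\phi$ is \emph{valid} if it has none.

\begin{remark}
Reading heap equations up to $\sim$ is implicit in~\cite{DKL}, and the theorem fails for literal equality. Indeed, with $P=\{\nil,x,y\}$, the constraints
\[
\op{pathLength}(h,y,x)=\op{pathLength}(h,x,\nil)=1,\qquad h'=\op{assign}(h,x,\nil)
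\]
would force $h'$ to have an unlabelled vertex with exactly one reachable predecessor. On unit-weight heaps, $\sim$ ignores only garbage and the names of vertices.
\end{remark}

\section{Deciding Validity of SLH}

We first check that a weighted heap is only a notation for a unit-weight one. We then use the table of Section~\ref{sec:motivation} twice: its ends give the small model, and its numbering gives the decision procedure.

\subsection{Shells}

The \emph{shell} $\Sh(H)$ is obtained by deleting the unreachable vertices of $H$ and subdividing every edge into a chain of unit edges. We identify isomorphic shells. Since a subdivision does not change the shell, $H\sim H'$ holds exactly when $\Sh(H)=\Sh(H')$.

\begin{lemma}[Formulae See Only Shells]\label{lem:shell}
The truth of a formula under $\Gamma$ depends only on the values of the numeric variables and on the shells $\Sh(\Gamma(h))$.
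\end{lemma}

\begin{proof}
Let $U=\Sh(H)$. Passing from $H$ to $U$ changes neither the distances between labelled vertices nor which of them lie on cycles. So $H$ and $U$ give the same observations, and a transformer $\tau$ is defined on both or on neither. For heap equations it remains to show that
\[
\Sh(\tau(H))=\Sh(\tau(U)).
\]
No transformer consults an unreachable vertex or makes one reachable, so we may suppose that $H$ has none. For $\op{lookup}$ we may suppose that the preliminary subdivision has been made, as this changes neither $\tau(H)$ nor $U$. Now $\tau$ moves the same label, if any, and installs the same unit edge, if any, in $H$ and in $U$. Hence $\tau(U)$ is $\tau(H)$ with every edge subdivided into unit edges, except that $\op{update}$ leaves behind the interior of the chain it has cut. That interior has no label and no other way in, so it is unreachable.\qed
\end{proof}

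\subsection{Rows}

\begin{definition}[Rows of a Heap]
For $i=1,\dots,n$ in turn, row $i$ lists $L(p_i)$, its successor, and so on. It ends with the first entry that has been written before, in this row or an earlier one.
\end{definition}

A row may consist of a single entry. An entry is non-final exactly when it is the first occurrence of its vertex, and it is then followed by its successor. So the set of written vertices contains $L(P)$ and is closed under $\nxt$, which makes it the set of reachable vertices. In particular:
\begin{equation}
\text{every reachable vertex occurs exactly once as a non-final entry.}\tag{$*$}
\end{equation}

\begin{theorem}[Small Models]\label{thm:small}
If $\Gamma\models\neg\phi$, then there is $\Gamma'\models\neg\phi$ that agrees with $\Gamma$ on the numeric variables and interprets each heap variable $h$ by a kernel homeomorphic to $\Gamma(h)$ with at most $2n-1$ vertices.
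\end{theorem}

\begin{proof}
Write down the rows of $H=\Gamma(h)$, and let $S$ be the set of vertices that begin or end a row. Both ends of the first row are $L(\nil)$, so $|S|\le 2n-1$. Strike out the entries outside $S$. In each row, join consecutive survivors by an edge carrying the total weight between them. By $(*)$ each vertex of $S$ receives exactly one outgoing edge, so with the labelling $L$ we have a heap $K$.

A struck vertex is never final, so by $(*)$ it occurs only once in the table. Restoring it is therefore a subdivision. Restoring them all gives the reachable part of $H$, whence $K\sim H$.

Every vertex of $K$ is reachable along a row. An unlabelled one begins no row and so must end one. It then occurs at least twice, and each occurrence supplies an incoming edge. Thus $K$ is a kernel. Put $\Gamma'(h)=K$ for each $h$ and apply Lemma~\ref{lem:shell}.\qed
\end{proof}

\begin{remark}
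The vertices of a kernel are exactly those vertices of its shell that are labelled or have indegree at least $2$, and its edges are the chains between them. So each homeomorphism class has one kernel up to isomorphism, and $K$ is the heap called $\mathrm{Ke}(H)$ in~\cite{DKL}. It has exactly $2n-1$ vertices when each of $p_2,\dots,p_n$ starts a non-empty path into a cycle of its own.
\end{remark}

\subsection{Traces}

The following routine visits the rows for a list of pointer variables. It keeps a running total $c$ of the weight travelled, and uses that total as the address of each new vertex.

\begin{framed}
\begin{algorithmic}
\Function{Walk}{$H;\ x_1,\dots,x_k$}
 \State $c\gets0$; no vertex has an address
 \For{$i\gets1$ to $k$}
  \State $v\gets L(x_i)$
  \While{$v$ has no address}
   \State $\addr(v)\gets c$;\quad $c\gets c+w(v)$;\quad $v\gets\nxt(v)$
  \EndWhile
  \State output $(c_i,t_i)=(c,\addr(v))$
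 \EndFor
\EndFunction
\end{algorithmic}
\end{framed}

The \emph{trace} $\tr(H)$ is the output on the full list $p_1,\dots,p_n$.

\begin{lemma}[One Walk Evaluates Every Atom]\label{lem:walk}
\begin{enumerate}
\item[(a)] Let $(c_1,t_1),(c_2,t_2)$ be the output on the list $x,y$. Then $\op{pathLength}(H,x,y)$ is $t_2$ if $c_2=c_1$, and $\infty$ otherwise. Moreover, $\op{circular}(H,x)$ holds iff $t_1=0$ and $L(x)\ne L(\nil)$.
\item[(b)] $H\sim H'$ iff $\tr(H)=\tr(H')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The first round addresses exactly the vertices reachable from $L(x)$, each by its distance from $L(x)$. It stops at address $0$ iff it returns to $L(x)$. The second round leaves $c$ unchanged iff $L(y)$ already has an address, and that address is then $t_2$.

(b) The walk never meets an unreachable vertex. A vertex created by subdivision has no label and only one incoming edge, which is followed at most once. The walk therefore never stops there, and in passing through it adds the same total weight as before. So $\tr(H)=\tr(\Sh(H))$, and the shell determines the trace.

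Conversely, the vertices of a shell receive the addresses $0,1,2,\dots$ in order. With $c_0=0$, row $i$ therefore reads
\[
c_{i-1},\ c_{i-1}+1,\ \dots,\ c_i-1,\ t_i ,
\]
which is just $t_i$ when $c_i=c_{i-1}$. The rows list every label and every edge, so the trace determines the shell.\qed
\end{proof}

We now take $\mathcal{T_B}$ to contain the natural numbers with addition and order, and a representation of $\infty$. Bit-vectors are treated in Section~\ref{sec:sat}. As in~\cite{DKL}, an access to an array of length $O(n)$ counts as one constraint. Expanding such accesses into case distinctions costs a further factor $O(n)$.

\begin{corollary}[Decidability]\label{cor:dec}
From $\phi$ one can compute a quantifier-free $\mathcal{T_B}$-formula with $O(n\,|\phi|)$ constraints that is satisfiable iff $\phi$ has a counterexample. Hence SLH is decidable whenever $\mathcal{T_B}$ is.
\end{corollary}

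\begin{proof}
Represent each heap variable by arrays of unknowns $L$, $\nxt$ and $w$ over $2n-1$ vertices. It takes $O(n)$ constraints to say that the indices are in range, the weights are positive and $L(\nil)$ has its unit loop. Every solution is a heap. Smaller heaps can be padded with unreachable vertices, so by Theorem~\ref{thm:small} and Lemma~\ref{lem:shell} there is a counterexample of this form if there is one at all.

A transformer makes $O(1)$ array accesses and needs at most one more vertex, for which we reserve an index. By Lemma~\ref{lem:walk}, an observation is evaluated by one walk. An equation $h'=\tau(h)$ is evaluated by checking that $\tau$ is defined, applying it, and comparing the outputs of two walks.

Call one execution of the inner loop body, or one output followed by moving to the next pointer, a \emph{step}. Each vertex is addressed at most once, so each of these walks takes at most $2n+\max(n,2)$ steps. Introduce fresh unknowns for the state after each step, and define them from the previous state by $O(1)$ conditional equations, idling once the walk has finished. For any input heaps these definitions have exactly one solution. Conjoin them with the heap constraints and with $\neg\phi$, in which each observation and heap equation is replaced by its computed value.\qed
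\end{proof}

\section{Reduction to SAT}\label{sec:sat}

With $b$-bit vectors as the background, one must say what becomes of lengths that do not fit. Suppose that heap variables range over heaps whose shells have at most $M=2^b-1$ vertices. Then every finite path length is below $M$, and $M$ can stand for $\infty$. Theorem~\ref{thm:small} preserves shells, so it applies unchanged.

The shell of a heap has $c_n$ vertices. For each heap variable we therefore add the constraints $w(v)\le M$ and $c_n\le M$. We run the walks on words of $b+O(\log n)$ bits, wide enough that nothing overflows. The result is a bit-vector formula, which translates to propositional SAT.

If instead heaps are unbounded and lengths wrap or saturate, we run the walks over $\mathbb N$. Converting a length to $b$ bits is then expressible in Presburger arithmetic, so validity is again decidable.

\section{Motivation Revisited}

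In the heap of Section~\ref{sec:motivation}, the vertices $N,A,B,C,D,E,F,G,J$ receive the addresses $0,\dots,8$. The rows and the trace are
\[
\begin{array}{r@{\;:\quad}l@{\qquad}l}
\nil & 0\ 0 & (1,0)\\
x & 1\ 2\ 3\ 4\ 5\ 6\ 4 & (7,4)\\
y & 7\ 8\ 3 & (9,3)\\
z & 5 & (9,5).
\end{array}
\]
On the kernel, the walk skips the addresses $2$, $6$ and $8$ and outputs the same four pairs. On the list $y,z$ it outputs $(6,3),(6,4)$. So $y$ is not circular, and $z$ lies at distance $4$ from $y$.

\section{Related Works}\label{sec:related}

The logic, the theorem and the notions of shell and kernel are due to David, Kroening and Lewis~\cite{DKL}. Lemma~\ref{lem:shell} does the job of their soundness results by comparing each heap once with its shell. The proof of Theorem~\ref{thm:small} replaces both their pullback and their degree count. We keep their array representation and their unrolling of loops, a standard technique of bounded model checking~\cite{CKL}. Their implementation has separate loops for path length and circularity, and it executes the transformers without testing two given heaps for homeomorphism. Here \textsc{Walk} performs all three tasks.

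The compression of list heaps predates SLH. Bardin, Finkel and Nowak~\cite{BFN} represent list segments by counters. Manevich et al.~\cite{MYRS} base an abstraction on the fact that the number of shared nodes is bounded in terms of the number of variables. The closest earlier argument is that of Bouajjani et al.~\cite{BBHIMV}, who collapse unshared segments, give the pointer statements a semantics on the collapsed graphs, and prove it bisimilar to the concrete one. Bozga, Iosif and Perarnau~\cite{BIP} use symbolic shape graphs to decide fragments of a separation logic with lengths. We claim no novelty for the linear bound, or for the intuition that each pointer accounts for at most one join. Our procedure needs no rules for merging segments or removing garbage after a statement, and no search for a graph isomorphism, because it compares traces.

Numbering in traversal order is a familiar source of canonical forms, used by Iosif~\cite{Iosif} for heaps in explicit-state model checking and by Reis, Moreira and Almeida~\cite{RMA} for automata. Placing the successor of a cell at the next address is the list linearisation of Lisp systems~\cite{BC}. Lemma~\ref{lem:walk}(b) combines these two ideas. With a single pointer field, the canonical form consists of $n$ runs of consecutive numbers, each followed by one jump, so $2n$ integers describe it.

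\section{Conclusions}

A singly-linked heap with $n$ pointer variables is a table of $n$ rows. The ends of the rows form its kernel, which proves the small model theorem for SLH. A counter run along the rows evaluates the observations and the heap equations, which reduces validity to the background arithmetic. We have not implemented this encoding and make no claim about its performance in a solver.

\end{document}
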